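\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bb}{\mathbb}
\newcommand{\res}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\W}{\mathbf{W}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sb}{\mathbf{S}}

\title{Highly connected Ramsey theory in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E55, 05C63, 05E45}
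\keywords{partition relations, highly connected, Cohen-Macaulay complexes,
generic elementary embeddings, square principles}

\begin{document}
\begin{abstract}
  We extend the highly connected partition relation of
  Bergfalk-Hru\v{s}\'{a}k-Shelah from graphs to $r$-uniform hypergraphs, asking
  for a monochromatic simplicial complex that remains homotopy Cohen-Macaulay
  after the removal of any small set of vertices. We prove that, consistently
  relative to a huge cardinal, the resulting Ramsey theorem for countably many
  colors holds at $\aleph_{\omega+1}$ in all dimensions at once, and holds in
  each fixed dimension at all but finitely many $\aleph_m$. No cardinal below
  $\aleph_{\omega+1}$ can satisfy it in all dimensions. This addresses a problem
  of Lambie-Hanson. We also show that the relation for triples is much stronger
  than the relation for pairs: at the successor of a regular cardinal, it implies
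  Projective Determinacy.
\end{abstract}
\maketitle

\section{Introduction}

An uncountable cardinal satisfying the literal analogue of Ramsey's theorem is
weakly compact. Bergfalk, Hru\v{s}\'{a}k, and Shelah \cite{bhs} proposed a
substitute that has a chance of holding at small cardinals. They call a graph
$(X,E)$ \emph{highly connected} if it stays connected whenever fewer than $|X|$
vertices are removed, and they write $\nu \rightarrow_{hc} (\mu)^2_\lambda$ if
every coloring $c:[\nu]^2 \rightarrow \lambda$ is constant on the edges of a highly
connected graph with $\mu$ vertices. This relation and its variants were studied
further in \cite{bergfalk} and \cite{lh}, and the hope was borne out by the
following theorem.

\begin{theorem}[Hru\v{s}\'{a}k-Shelah-Zhang \cite{hsz}] \label{hsz_thm}
  It is consistent, relative to large cardinals, that
  $\nu \rightarrow_{hc} (\nu)^2_{\aleph_0}$ for every regular $\nu \geq \aleph_2$.
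\end{theorem}

Li \cite{li} has since shown that one weakly compact cardinal is enough to obtain
the relation at any given $\aleph_m$ with $2 \leq m < \omega$.

All of these results concern pairs, whereas Ramsey's theorem holds for every
finite exponent. Lambie-Hanson \cite[Problem 5.3]{lh} asked for a generalization
to higher dimensions, observing that it was unclear whether any definition would
lead to an interesting theory. The closest existing work concerns the partition
hypotheses $\mathrm{PH}_n$ of Bannister, Bergfalk, Moore, and Todorcevic
\cite{bbmt}. Eskew and Hayut \cite{eh} proved from a huge cardinal that
$\mathrm{PH}_n(\omega_m)$ can hold for all $n < m < \omega$. These hypotheses ask
for a monochromatic image of a barycentric subdivision. They do not ask that the
image be connected around each of its own faces, or that it survive the removal of
vertices.

In finite combinatorics, there is an established higher-dimensional form of vertex
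connectivity, namely Baclawski's Cohen-Macaulay connectivity \cite{baclawski}. We
adopt its infinite version, using Quillen's homotopical form of the Cohen-Macaulay
property \cite{quillen}. The topological terms are recalled at the end of this
section.

\begin{definition} \label{hc_def}
  Suppose that $1 \leq r < \omega$, $X$ is an infinite set, $E \subseteq [X]^r$,
  and $\bigcup E = X$. Let $K$ be the simplicial complex generated by $E$. We say
  that $(X,E)$ is \emph{highly connected} if, for every $Y \in [X]^{<|X|}$ and
  every face $\sigma$ of $K \setminus Y$, including the empty face, the link
  $\lk_{K \setminus Y}(\sigma)$ is $(r - |\sigma| - 2)$-connected.

  For infinite $\mu$, the relation $\nu \rightarrow_{hc} (\mu)^r_\lambda$ holds if,
  for every $c:[\nu]^r \rightarrow \lambda$, there are $X \in [\nu]^\mu$ and
  $E \subseteq [X]^r$ such that $(X,E)$ is highly connected and $c \res E$ is
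  constant.
\end{definition}

For $r = 2$, this is the original notion. For $r = 3$, it asks for a monochromatic
family of triangles which, after the removal of any small set of vertices, is
simply connected, has connected vertex links, and has every edge in a triangle. Our
main result is the following.

\begin{theorem} \label{main_thm}
  It is consistent, relative to the consistency of a huge cardinal, that
  \[
    \nu \rightarrow_{hc} (\mu)^r_{\aleph_k}
  \]
  whenever $k < \omega$, $1 \leq r < \omega$,
  $\cf(\nu) \geq \aleph_{k + 2r + (r!)^2}$, and $\aleph_0 \leq \mu \leq \nu$. In
  particular, it is consistent that
  \[
    \aleph_{\omega+1} \rightarrow_{hc} (\aleph_{\omega+1})^r_\lambda
    \quad \text{for all } 1 \leq r < \omega \text{ and all } \lambda < \aleph_\omega.
  \]
\end{theorem}

We complement this with two results in $\mathrm{ZFC}$. First, for infinite
$\lambda$, the relation $\nu \rightarrow_{hc} (\nu)^r_\lambda$ implies
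$\cf(\nu) > \beth_{r-1}(\lambda)$. Thus, in the model of Theorem \ref{main_thm}, a
cardinal $\nu$ satisfies $\nu \rightarrow_{hc} (\nu)^r_{\aleph_0}$ for all $r$ if
and only if $\cf(\nu) > \aleph_\omega$, and this is best possible. For a single
$r$, we do not expect our bound to be optimal. Second, for regular uncountable
$\mu$, the relation $\mu^+ \rightarrow_{hc} (\mu^+)^3_{\aleph_0}$ refutes
$\square(\mu)$ as well as $\square(\mu^+)$, and consequently implies Projective
Determinacy. In particular, Li's theorem has no analogue for triples.

Let us indicate the difficulty in Theorem \ref{main_thm}. As in the proof of
Theorem \ref{hsz_thm}, a new vertex is treated as a generic point for an elementary
embedding added by closed forcing, and each face carries a condition describing
the vertices that may later be added to it. When $r \geq 3$, a new vertex must
extend the conditions of several unrelated faces, and the extensions must decide
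colors jointly. For Cohen forcing, problems of this kind are handled by
higher-dimensional $\Delta$-systems, as in \cite{bhs} and \cite{lh}. For collapses
this fails, since two conditions can put different ordinals in the same place.
Our main tool, Theorem \ref{realization_thm}, replaces such arguments. It turns an
arbitrary coloring of tuples of conditions into a name in a product forcing with
one factor for each face.

The paper is organized as follows. In Section \ref{embedding_sec}, we construct
the model and extract the property of it that we need. In Section
\ref{realization_sec}, we prove Theorem \ref{realization_thm}, and in Section
\ref{positive_sec} we deduce Theorem \ref{main_thm}. Section \ref{negative_sec}
contains the negative results, and Section \ref{question_sec} lists two questions.

\subsection*{Notation and conventions}
A \emph{complex} is a nonempty family $K$ of finite sets, its \emph{faces}, that is
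closed under subsets. We let $K[F] = \{\sigma \in K \mid \sigma \subseteq F\}$,
$K \setminus Y = \{\sigma \in K \mid \sigma \cap Y = \emptyset\}$, and
$\lk_K(\sigma) = \{\tau \mid \tau \cap \sigma = \emptyset \text{ and }
\tau \cup \sigma \in K\}$. For $n \geq -1$, a complex is \emph{$n$-connected} if it
has a vertex and every continuous map from a sphere $S^\ell$, $0 \leq \ell \leq n$,
into its geometric realization is null-homotopic. Every complex is
$(-2)$-connected. The $n$-skeleton of a contractible complex is $(n-1)$-connected.

A poset is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$
have lower bounds. A subset of a poset is \emph{open} if it is closed downward.
Products have full support.

\section{Generic embeddings and generic points} \label{embedding_sec}

\begin{definition}
  Let $(\ast_\Omega)$ be the conjunction of the following statements.
  \begin{enumerate}
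    \item $\Omega$ is inaccessible, and $2^{\aleph_n} = \aleph_{n+1}$ for all
    $n < \omega$.
    \item For every $\mu \in \{\aleph_n \mid 1 \leq n < \omega\}$, in the extension
    by $\Coll(\mu, {<}\Omega)$ there is an elementary embedding
    $j_\mu : V \rightarrow N$ with critical point $(\mu^+)^V$ such that
    $j_\mu((\mu^+)^V) = \Omega$ and $N$ is a transitive class closed under
    sequences of length less than $\Omega$.
  \end{enumerate}
\end{definition}

We use the absorption theorem (see \cite[\S 14]{cummings}): if $\mu$ is regular and
$\alpha^{<\mu} = \alpha > \mu$, then every separative $\mu$-closed poset of size
$\alpha$ that collapses $\alpha$ to $\mu$ is forcing equivalent to
$\Coll(\mu, \alpha)$. It follows that, if $\Omega$ is inaccessible,
$\mu < \kappa < \Omega$, and $\bb{R}$ is a $\mu$-closed poset of size less than
$\Omega$, then $\bb{R} \times \Coll(\mu, {<}\Omega)$ is equivalent to
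$\Coll(\mu, [\kappa, \Omega))$. The next proof is a standard lifting argument.

\begin{theorem} \label{model_thm}
  If $\Omega$ is huge, then $(\ast_\Omega)$ holds in a forcing extension.
\end{theorem}

\begin{proof}
  If $i$ witnesses the hugeness of $\Omega$, then the tower of measures witnessing
  that $\Omega$ is almost huge with target $i(\Omega)$ belongs to the target model
  of $i$. By reflection, unboundedly many $\kappa < \Omega$ are almost huge with
  target $\Omega$. For such $\kappa$, there is $j:V \rightarrow M$ with critical
  point $\kappa$ such that $j(\kappa) = \Omega$, ${}^{<\Omega}M \subseteq M$, and
  $M$ is a direct limit of ultrapowers by measures on $\mathcal{P}_\kappa(\beta)$
  for $\beta < \Omega$ (see \cite[Theorem 24.11]{kanamori}). In particular,
  $|j(V_\gamma)| \leq \Omega$ for all $\gamma < \Omega$.

  Let $\kappa_1 = \omega_1$, let $\kappa_2 < \kappa_3 < \cdots$ be such cardinals,
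  and let $G$ be generic for the full support iteration of the posets
  $\Coll(\kappa_n, {<}\kappa_{n+1})$ for $1 \leq n < \omega$. In $V[G]$, we have
  $\kappa_n = \aleph_n$, and (1) holds.

  For (2), let $\mu = \kappa_n$ and $\kappa = \kappa_{n+1}$, and let
  $j:V \rightarrow M$ be as above. Write $G = G_0 * G_1 * G_2$, where $G_0$ is
  generic for a poset of size less than $\kappa$, $G_1$ for
  $\Coll(\mu, {<}\kappa)$, and $G_2$ for a $\kappa$-directed closed poset $\bb{R}$
  of size less than $\Omega$. Let $h$ be $\Coll(\mu, {<}\Omega)$-generic over
  $V[G]$. By absorption, $V[G][h] = V[G_0][G']$ for some
  $\Coll(\mu, {<}\Omega)$-generic $G'$ extending $G_1$. Lift $j$ to
  $j:V[G_0][G_1] \rightarrow M[G_0][G']$. By the $\Omega$-c.c., the target model is
  closed under sequences of length less than $\Omega$ in $V[G][h]$. It therefore
  contains the directed set $j``G_2$, which has a lower bound in $j(\bb{R})$.

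  In $V[G][h]$, the poset $j(\bb{R})$ is $\Omega$-closed, and at most $\Omega$ of
  its dense subsets lie in $M[G_0][G']$. We can thus build an
  $M[G_0][G']$-generic filter $G'' \supseteq j``G_2$ and lift $j$ to a map from
  $V[G]$ to $N = M[G_0][G'][G'']$. The model $N$ contains all sequences of ordinals
  of length less than $\Omega$, so it is as desired.
\end{proof}

We assume $(\ast_\Omega)$ from now until the end of Section \ref{positive_sec}, and
we fix names for the embeddings $j_\mu$.

\begin{definition}
  A \emph{register} is a tree $R = {}^{<\theta}E$, ordered by reverse inclusion,
  where $\theta \in \{\aleph_n \mid 1 \leq n < \omega\}$ and $E$ is a cardinal with
  $\theta \leq E < \Omega$. We call $\theta$ the \emph{closure} of $R$ and $E$ its
  \emph{alphabet}. For uncountable $\mu < \aleph_\omega$, we let $R^\mu$ be the
  register with closure $\min(\theta, \mu)$ and alphabet $\min(E, \mu)$.
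\end{definition}

If $p$ and $w$ are conditions in a product of registers, then $p \cat w$ denotes
their coordinatewise concatenation. Note that $w \mapsto p \cat w$ is an
isomorphism from the product onto the cone below $p$.

Call a sequence $\aleph_\omega < \alpha_0 < \cdots < \alpha_d < \Omega$
\emph{suitable} if $|V_{\alpha_n}| = \alpha_n$ for all $n$,
$\cf(\alpha_0) > \aleph_\omega$, and, for all $n < d$,
\begin{itemize}
  \item $\cf(\alpha_{n+1}) > \alpha_n$; and
  \item for every uncountable $\mu < \aleph_\omega$, every
  $\Coll(\mu, {\leq}\alpha_n)$-name $\dot{u}$ for a subset of $(V_{\alpha_n})^V$,
  and every $Z \subseteq \mathcal{P}(V_{\alpha_n})$, the Boolean value of
  $j_\mu``\dot{u} \in j_\mu(Z)$ lies in the completion of
  $\Coll(\mu, {\leq}\alpha_{n+1})$.
\end{itemize}
Since $\Omega$ is inaccessible and $\Coll(\mu, {<}\Omega)$ is $\Omega$-c.c., there
are suitable sequences with $\alpha_0$ arbitrarily large below $\Omega$. They
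satisfy $\alpha_n^{\aleph_\omega} = \alpha_n$ and
$\alpha_{n+1}^{\alpha_n} = \alpha_{n+1}$.

Fix a suitable sequence with $d \geq 1$, an uncountable $\mu < \aleph_\omega$, and
finite lists $\mathcal{A}$ and $\mathcal{B}$ of registers. Suppose that every
register in $\mathcal{A}$ has closure at least $\mu^+$, and that each register in
either list is assigned a \emph{level} $n < d$ such that its alphabet is at most
$\alpha_n$. Let
\[
  \bb{P} = \prod \mathcal{A} \times \prod_{n \leq d} {}^{<\mu}\alpha_n,
\]
where the factor ${}^{<\mu}\alpha_n$ has level $n$.

A \emph{point} is a pair $x = (y, \langle \iota_R \mid R \in \mathcal{B} \rangle)$,
where $y \in \prod \mathcal{A}$ and each $\iota_R : R^\mu \rightarrow R$ satisfies
$u \subseteq v \Leftrightarrow \iota_R(u) \subseteq \iota_R(v)$. We write $x \res n$
for the restriction of $x$ to the registers of level less than $n$. For
$1 \leq n \leq d$, there are at most $\alpha_{n-1}$ possible values of $x \res n$.
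For $R \in \mathcal{B}$, we say that $x$ \emph{captures} $t \in R$ if there is a
longest $u$ with $\iota_R(u) \subseteq t$ and there is some $v$ with
$t \subseteq \iota_R(v)$. Any such $v$ extends $u$.

\begin{lemma} \label{point_lemma}
  There is a relation $p \Vdash \varphi(x)$ between conditions $p \in \bb{P}$ and
  properties $\varphi$ of points, preserved by strengthening $p$ and by weakening
  $\varphi$, such that the following hold.
  \begin{enumerate}
    \item If $p$ forces each of countably many properties, then $p$ forces their
    conjunction, and some point has all of them.
    \item Every $p$ forces $y \leq p \res \mathcal{A}$ and, for each
    $R \in \mathcal{B}$ and $t \in R$, forces that $x$ captures $t$.
    \item If $1 \leq n \leq d$ and $\varphi(x)$ depends only on $x \res n$, then
    whether $p \Vdash \varphi(x)$ depends only on the coordinates of $p$ of level at
    most $n$.
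    \item If $f$ maps the points into $\mu$, then densely many $p$ force $f(x) = i$
    for some fixed $i$. If $R \in \mathcal{B}$ and $f$ maps the points into $R^\mu$,
    then densely many $p$ force $\iota_R(f(x)) = t$ for some fixed $t \in R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\bb{P}_n$ be the product of the factors of $\bb{P}$ of level $n$. By
  absorption, $\bb{P}_0$ is equivalent to $\Coll(\mu, {\leq}\alpha_0)$, and
  $\bb{P}_{n+1}$ is equivalent to $\Coll(\mu, (\alpha_n, \alpha_{n+1}])$. We thereby
  identify $\Coll(\mu, {<}\Omega)$ with
  $\bb{P} \times \Coll(\mu, (\alpha_d, \Omega))$. Work in an extension by this
  poset, and let $j = j_\mu : V \rightarrow N$. Note that $j(R^\mu) = R^\mu$ and that
  $j$ fixes $R^\mu$ pointwise.

  For $R \in \mathcal{A}$, let $g_R \subseteq R$ be the generic branch. The chain
  $j``g_R$ belongs to $N$ and has size at most $\mu$ there, while $j(R)$ has closure
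  at least $\Omega$. Hence $y^*(R) = \bigcup j``g_R$ is in $j(R)$.

  For $R = {}^{<\theta}E \in \mathcal{B}$ of level $n$, we choose
  $e_R : R^\mu \rightarrow R$ in the extension by
  $\bb{P}_0 \times \cdots \times \bb{P}_n$. In that extension, $|\alpha_n| = \mu$ and
  there are no new sequences of length less than $\mu$. If $\theta \leq \mu$, let
  $e_R$ be an isomorphism. If $\theta > \mu$, then $\theta$ now has cofinality $\mu$.
  Fix a club in $\theta$ of order type $\mu$ that contains $0$. The nodes of $R$
  whose lengths lie in this club form a tree of height $\mu$ that is closed under
  unions of chains of length less than $\mu$, and in which each node has exactly
  $\mu$ immediate successors. Let $e_R$ be an isomorphism from
  $R^\mu = {}^{<\mu}\mu$ onto this tree.

  Let $x^* = (y^*, \langle j \circ e_R \mid R \in \mathcal{B} \rangle)$, which is a
  point in the sense of $N$. Let $p \Vdash \varphi(x)$ mean that $(p, \emptyset)$
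  forces $x^* \in j(\{x \mid \varphi(x)\})$. Item (1) follows from elementarity, and
  (2) from the choice of $y^*$ and $e_R$.

  For (3), code the sets $g_R$ and $e_R$ of level less than $n$ as a disjoint union
  $u \subseteq (V_{\alpha_{n-1}})^V$. Then $x^* \res n$ can be read off from $j``u$.
  By suitability, the Boolean value of $x^* \in j(\{x \mid \varphi(x)\})$ lies in the
  completion of $\bb{P}_0 \times \cdots \times \bb{P}_n$. Taking $n = d$, we see that
  the factor $\Coll(\mu, (\alpha_d, \Omega))$ is never needed to force a property of
  $x^*$.

  For (4), in the first case $j(f)(x^*)$ is an ordinal below $\mu$. In the second
  case, $(j \circ e_R)(j(f)(x^*)) = j(t)$ for some $t \in R$. In each case, pass to a
  condition deciding the value and take its part in $\bb{P}$.
\end{proof}

\section{A realization theorem} \label{realization_sec}

Suppose that we are given a finite set of \emph{sorts}, each with a positive
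integer \emph{weight}. A \emph{frame} is a linear order of order type at most
$\omega$ in which each element has a sort. The \emph{type} of a finite frame $b$ is
the sequence of the sorts of its elements, and $\wt(b)$ is the sum of their weights.

A \emph{$d$-system} $\W$ assigns a finite list of registers to each type of length
at most $d$. For a frame $T$, the poset $\W(T)$ is the product, over all
$b \in [T]^{\leq d}$, of a copy of the registers assigned to the type of $b$. These
copies are \emph{attached to $b$}. If $p \in \W(T)$ and $a \subseteq T$, then
$p \res a \in \W(a)$ is the restriction of $p$ to the registers attached to subsets
of $a$. We identify finite frames of the same type, and all of our constructions
will respect this identification. If membership in a set of conditions depends only
on certain registers, then we also regard it as a set of conditions on those
registers, and conversely.

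\begin{definition}
  Suppose that $\W$ is a $d$-system and $a$ is a frame with $|a| \leq d$. A
  \emph{test} on $a$ is a set $X \subseteq \W(a) \times \W(a)$ such that each section
  $X_z = \{w \mid (z,w) \in X\}$ is open and is independent of the coordinates of $z$
  attached to $\emptyset$. A sequence $\langle X_i \mid i < \lambda \rangle$ of tests
  on $a$ is \emph{complete} if $\bigcup_{i < \lambda} (X_i)_z$ is dense for every $z$.
\end{definition}

A complete sequence assigns to each $z$ a name for a color, with no continuity in
$z$ whatsoever. The next theorem replaces it with a single name in a larger product,
in such a way that any countable set of decisions made by one condition can be
realized.

\begin{theorem} \label{realization_thm}
  Suppose that $d, k, m < \omega$, $\lambda = \aleph_k$, and
  $m - \wt(b) - (d!)^2 > k$ whenever $|b| \leq d$. Let $\W$ be a $d$-system in which
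  registers attached to $b$ have closure at least $\aleph_{m - \wt(b)}$. Then there is
  a $d$-system $\Sb$, in which nothing is attached to $\emptyset$ and registers
  attached to $b$ have closure at least $\aleph_{m - \wt(b) - (d!)^2}$, with the
  following property. Letting $\C = \W \times \Sb$, one can assign to each test $X$ on
  a frame $a$ an open set $X^* \subseteq \C(a)$ so that
  \begin{enumerate}
    \item if $\langle X_i \mid i < \lambda \rangle$ is complete, then
    $\bigcup_{i < \lambda} X_i^*$ is dense; and
    \item if $T$ is a frame, $p \in \C(T)$, and $\mathcal{F}$ is a countable set of
    pairs $(a,X)$ with $a \subseteq T$ and $p \res a \in X^*$, then there are
    $z, w \in \W(T)$, both extending the $\W$-part of $p$, such that
    $(z \res a, w \res a) \in X$ for all $(a,X) \in \mathcal{F}$.
  \end{enumerate}
\end{theorem}

The proof is by induction on $d$, for all sets of sorts simultaneously. If $d = 0$,
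let $\Sb$ be empty and let $X^*$ be the common value of the sections $X_z$. For the
rest of this section, assume that $d \geq 1$ and that the theorem holds for $d - 1$.
Let $g = ((d-1)!)^2$, so that $(d!)^2 = d^2 g$.

We first define $\Sb$. Fix a suitable sequence $\alpha_0 < \cdots < \alpha_d$ such
that $\alpha_0$ bounds the alphabets of $\W$, and give every register of $\W$ level
$0$. For $o \in b$ with $|b| \leq d$, let
\[
  m(b,o) = m - \wt(b) - dg \cdot |\{l \in b \mid l > o\}|
  \quad \text{and} \quad \mu_o = \aleph_{m - \wt(\{o\}) - 1}.
\]
The system $\Sb$ attaches to $b$ the following registers, which are \emph{owned} by
$o$.
\begin{itemize}
  \item For each $1 \leq s \leq d$, there is a \emph{store} of level $s$ with alphabet
  $\alpha_s$. Its closure is $\aleph_{m(b,o) - sg}$ if $|b| > 1$, and $\mu_o^+$ if
  $b = \{o\}$.
  \item If $b = \{o\}$, then for each $s \leq d$ there is a \emph{seed}
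  ${}^{<\mu_o}\alpha_s$ of level $s$.
\end{itemize}
All of these have closure at least
$\aleph_{m(b,o) - dg} \geq \aleph_{m - \wt(b) - (d!)^2}$, as required.

For $o \in T$, a register of $\C(T)$ attached to $b$ is \emph{$o$-live} if it has
level less than $d$, we have $|b \cup \{o\}| \leq d$, and it either belongs to $\W$ or
is owned by some $l > o$. Suppose that $o \in a$, $|a| \leq d$, and
$1 \leq n \leq d$. An \emph{$o$-test of order $n$} on $a$ is a set $Y$ of pairs $(z,w)$
of conditions on the $o$-live registers of $\C(a)$ of level less than $n$, such that
each section $Y_z$ is open. Complete sequences of $o$-tests of a given order are
defined as before. The following lemma deals with a single element of a frame.

\begin{lemma} \label{step_lemma}
  One can assign to each $o$-test $Y$ of order $n$ on $a$ an open set
  $\partial Y \subseteq \C(a)$ so that the following hold.
  \begin{enumerate}
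    \item $\partial Y$ depends only on registers of level at most $n$ that belong to
    $\W$ or are owned by some $l \geq o$.
    \item If $\langle Y_i \mid i < \lambda \rangle$ is complete, then
    $\bigcup_{i < \lambda} \partial Y_i$ is dense.
    \item Suppose that $o \in T$, $p \in \C(T)$, and $\mathcal{F}$ is a countable set
    of pairs $(a,Y)$, where $o \in a \subseteq T$, $Y$ is an $o$-test on $a$ of any
    order, and $p \res a \in \partial Y$. Then there are conditions $w \leq z \leq p$
    on the $o$-live registers of $\C(T)$ such that $(z \res a, w \res a) \in Y$ for all
    $(a,Y) \in \mathcal{F}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We make the following construction once for each sort of $o$. Let $\mu = \mu_o$, and
  note that $\lambda < \mu$. Call a register \emph{active} if it is $o$-live or is a
  store of level less than $d$ owned by $o$. If it is attached to $b$, then its
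  \emph{place} is $b \setminus \{o\}$.

  Make $T' = T \setminus \{o\}$ into a frame for a new set of sorts, in which the sort
  of $l$ records its old sort and whether $l > o$. The new weight of $l$ is its old
  weight, increased by $dg$ if $l > o$. Writing $\wt'$ for the new weights and
  $m' = m - \wt(\{o\})$, we have
  \[
    m' - \wt'(e) = m(e \cup \{o\}, o) \quad \text{for } e \in [T']^{\leq d-1}.
  \]
  An $o$-live register with place $e$ has closure at least $\aleph_{m' - \wt'(e)}$. This
  is clear for registers of $\W$. For a register attached to $b$ and owned by $l > o$,
  it holds because $m(b,l) - dg \geq m(b \cup \{o\}, o)$.

  Let $\mathcal{A}$ list the active registers with empty place. These have closure at
  least $\mu^+$. Let $\mathcal{B}$ list the other active registers, with one copy for
  each type of place. We also write $R \in \mathcal{B}$ for any copy of such a register
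  in $\C(T)$. Apply Lemma \ref{point_lemma}, identifying $\bb{P}$ with the product of
  $\mathcal{A}$ and the seeds owned by $o$. For $p \in \C(T)$, let $p^o \in \bb{P}$ be
  the corresponding part of $p$.

  \textbf{Step 1: The auxiliary systems.} We define $(d-1)$-systems
  $\D_0, \ldots, \D_d$ for the new sorts. Let $\D_0$ consist of a copy of each $o$-live
  register, attached to its place. (Types that do not occur as places receive nothing.)
  For $1 \leq s \leq d$, let $\R_s$ consist of a copy of $R^\mu$, attached to the place
  of $R$, for each $R \in \mathcal{B}$ of level less than $s$. Apply the induction
  hypothesis to
  \[
    \W_s = \D_{s-1} \times \R_s,
  \]
  with $m' - (s-1)g$ in place of $m$. This yields a system $\Sb_s$ and an operation
  $X \mapsto X^*$. Let $\D_s = \W_s \times \Sb_s$.

  Let us check that the induction hypothesis applies. Registers of $\W_s$ attached to
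  $e$ have closure at least $\aleph_{m' - (s-1)g - \wt'(e)}$. For $\D_{s-1}$, this holds
  by induction on $s$. For $\R_s$, it holds because the bound is satisfied by the
  $o$-live registers, by the stores of level less than $s$ owned by $o$, and, since
  $e \neq \emptyset$, by $\mu = \aleph_{m'-1}$. Moreover, for $|e| \leq d - 1$,
  \[
    m' - (s-1)g - \wt'(e) - g \geq m - \wt(e \cup \{o\}) - (d-1)dg - dg > k.
  \]

  Call $\D_{s-1} \times \Sb_s$ the \emph{stored part} of $\D_s$. Each of its registers
  attached to $e$ has closure at least that of the store of level $s$ attached to
  $e \cup \{o\}$ and owned by $o$. When $e = \emptyset$, this is because only registers
  of $\D_0$ are attached to $e$.

  \textbf{Step 2: Evaluation at a point.} For each point $x$, we define by recursion on
  $s \leq d$ a map $\ev^s_x$ into $\D_s(T')$. Its argument is a condition $p$ on the
  registers $R \in \mathcal{B}$ of level less than $s$ and the stores of level $s$ owned
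  by $o$. At the same time, we define open sets
  \[
    Y^s_{x,v} \subseteq \D_s(a \setminus \{o\})
  \]
  for each $o$-test $Y$ on $a$ of order $n \geq s$ and each condition $v$ on the $o$-live
  registers of $\C(a)$ with levels in $[s,n)$. When $s = n$, we write $Y^n_x$. The maps
  $\ev^s_x$ will commute with restriction to subframes containing $o$, and both
  $\ev^s_x$ and $Y^s_{x,v}$ will depend on $x$ only through $x \res s$.

  Let $\ev^0_x(p)$ be the trivial condition, and let
  $Y^0_{x,v} = \{w \mid (v, v \cat w) \in Y\}$.

  Now let $s \geq 1$. Given $z \in \W_s(T')$, define a condition $\hat{z}$ on the active
  registers of level less than $s$ by
  \[
    \hat{z}(R) = \begin{cases}
      y(R) & \text{if } R \in \mathcal{A}, \\
      \iota_R(z(R^\mu)) & \text{if } R \in \mathcal{B},
    \end{cases}
  \]
  where $R^\mu$ is the copy in $\R_s$. Let $v_z$ be the restriction of $\hat{z}$ to the
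  $o$-live registers of level $s - 1$. For $z, w \in \W_s(T')$, let
  \[
    \delta^s_x(z,w) = \ev^{s-1}_x(\hat{z}) \cat (w \res \D_{s-1}) \in \D_{s-1}(T').
  \]
  Using these definitions with $T = a$, let
  \begin{equation} \label{stage_eq}
    Y^s_{x,v} = \{(z,w) \mid \delta^s_x(z,w) \in Y^{s-1}_{x, v \cup v_z}\}^*.
  \end{equation}
  The set in braces is a test for $\W_s$, since $\delta^s_x$ is monotone in $w$ and no
  register of $\R_s$ is attached to $\emptyset$. Every extension of $\delta^s_x(z,w)$ has
  the form $\delta^s_x(z,w')$ with $w' \leq w$. It follows by induction on $s$ that, if
  $\langle Y_i \mid i < \lambda \rangle$ is complete, then
  $\bigcup_{i < \lambda} (Y_i)^s_{x,v}$ is dense for all $x$ and $v$.

  It remains to define $\ev^s_x$. Consider the dense sets
  $\bigcup_{i < \lambda} (Y_i)^s_x$ arising from complete sequences of order exactly $s$.
  There are at most $2^{\alpha_{s-1}} \leq \alpha_s$ of them, and
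  $\alpha_s^{\aleph_\omega} = \alpha_s$. By closing off, we can shrink the alphabets in
  the stored part of $\D_s$ to subsets of size at most $\alpha_s$ so that all of these
  sets have dense intersection with the resulting subposet, which we call $\D^-_s$.

  For each type of place $e$, consider the functions sending each value of $x \res s$ to
  a condition on the registers attached to $e$ in the stored part of $\D^-_s$. There are
  at most $\alpha_s^{\alpha_{s-1}} = \alpha_s$ of these, so we may enumerate them,
  possibly with repetitions, by $\alpha_s$. The entry of $p$ in the store of level $s$
  attached to $e \cup \{o\}$ and owned by $o$ is then a sequence of such functions.
  Evaluate them at $x \res s$ and concatenate the results. By the last paragraph of
  Step 1, this gives a condition, and it defines $\ev^s_x(p)$ on the stored part. On the
  copy of $R^\mu$ in $\R_s$, let $\ev^s_x(p)$ be the longest $u$ with
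  $\iota_R(u) \subseteq p(R)$, or $\emptyset$ if there is no such longest $u$.

  Thus $\ev^s_x$ takes values in $\D^-_s$. Moreover,
  \begin{equation} \label{monotone_eq}
    \ev^s_x(p') \leq \ev^s_x(p)
  \end{equation}
  whenever $p' \leq p$ and $x$ captures $p'(R)$ for all $R \in \mathcal{B}$ of level less
  than $s$.

  \textbf{Step 3: The definition of $\partial Y$.} If $Y$ is an $o$-test of order $n$ on
  $a$, let
  \[
    \partial Y = \{p \in \C(a) \mid p^o \Vdash \ev^n_x(p) \in Y^n_x\}.
  \]
  This set is open by (\ref{monotone_eq}) and Lemma \ref{point_lemma}(1),(2). The
  property being forced depends only on $x \res n$, so item (1) of the present lemma
  follows from Lemma \ref{point_lemma}(3).

  \textbf{Step 4: Density.} Fix a complete sequence $\langle Y_i \mid i < \lambda \rangle$
  of order $n$ and a condition $p \in \C(a)$. In this step, $R$ ranges over the finitely
  many registers of $\C(a)$ in $\mathcal{B}$ of level less than $n$, and $R^\mu$ is the
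  copy in $\R_n$. For each $x$ capturing every $p(R)$, choose $i(x) < \lambda$ and
  \[
    q_x \in \D^-_n(a \setminus \{o\}) \cap (Y_{i(x)})^n_x
  \]
  such that $q_x \leq \ev^n_x(p)$ and $\iota_R(q_x(R^\mu)) \supseteq p(R)$ for every $R$.
  Make these choices depend only on $x \res n$. For other $x$, let $i(x) = 0$ and
  $q_x = \ev^n_x(p)$.

  We extend $p$ three times. First, append one letter to each store of level $n$ owned
  by $o$, so that the evaluation at every $x$ agrees with $q_x$ on the stored part.
  Second, use Lemma \ref{point_lemma}(4) to extend the part in $\bb{P}$ so that it forces
  $i(x) = i$ and $\iota_R(q_x(R^\mu)) = t_R$ for fixed $i$ and $t_R$. By Lemma
  \ref{point_lemma}(1),(2), we have $t_R \supseteq p(R)$. Third, replace each $p(R)$ by
  $t_R$. If $p'$ is the result, then $(p')^o$ forces
  $\ev^n_x(p') \leq q_x \in (Y_i)^n_x$. Hence $p' \in \partial Y_i$, proving (2).

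  \textbf{Step 5: Realization.} Let $T$, $p$, and $\mathcal{F}$ be as in (3). By Lemma
  \ref{point_lemma}(1),(2), there is a point $x$ such that
  \begin{itemize}
    \item $y \leq p \res \mathcal{A}$;
    \item $x$ captures $p(R)$ for each of the countably many $R \in \mathcal{B}$ in
    $\C(T)$; and
    \item $\ev^n_x(p \res a) \in Y^n_x$ whenever $(a,Y) \in \mathcal{F}$ and $Y$ has order
    $n$.
  \end{itemize}
  By downward recursion on $s \leq d$, we find $q_s \leq \ev^s_x(p)$ in $\D_s(T')$ and
  $v_s \leq p$ on the $o$-live registers of level at least $s$ such that, restricting
  $v_s$ to the relevant registers,
  \begin{equation} \label{invariant_eq}
    q_s \res (a \setminus \{o\}) \in Y^s_{x, v_s}
    \quad \text{for all } (a,Y) \in \mathcal{F} \text{ of order at least } s.
  \end{equation}
  Let $q_d = \ev^d_x(p)$, and let $v_d$ be empty.

  Suppose that $s \geq 1$ and that $q_s$ and $v_s$ are given. Since $x$ captures each
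  $p(R)$, we may extend $q_s$ so that $\iota_R(q_s(R^\mu)) \supseteq p(R)$ for every
  $R^\mu$ in $\R_s$. Apply clause (2) of the induction hypothesis to $q_s$ and the tests
  appearing in (\ref{stage_eq}), obtaining $z, w \in \W_s(T')$. Then $\hat{z} \leq p$.
  Let
  \[
    q_{s-1} = \delta^s_x(z,w) \quad \text{and} \quad v_{s-1} = v_s \cup v_z.
  \]
  Since $x$ captures every element of the range of $\iota_R$, we have
  $q_{s-1} \leq \ev^{s-1}_x(\hat{z}) \leq \ev^{s-1}_x(p)$ by (\ref{monotone_eq}). Now
  (\ref{invariant_eq}) holds at $s - 1$. For tests of order at least $s$, this is by the
  choice of $z$ and $w$, and for tests of order $s - 1$ it is by the choice of $x$.

  Finally, (\ref{invariant_eq}) at $s = 0$ says that $v_0$ and $v_0 \cat q_0$ are the
  conditions required in (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization_thm}]
  Let $X$ be a test on $a = \{o_0 < \cdots < o_{\ell - 1}\}$. For $t \leq \ell$, let
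  $a_t = \{o_0, \ldots, o_{t-1}\}$. By downward recursion on $t$, we define open sets
  $X(t,v) \subseteq \C(a)$ for $v \in \W(a_t)$. They will depend only on registers of
  level at most $\ell - t$ that belong to $\W$ or are owned by an element of
  $a \setminus a_t$. Let $X(\ell, v) = X_v$. For $t < \ell$, let
  \[
    X(t,v) = \partial \{(z,w) \mid w \in X(t+1, v + z)\},
  \]
  where $v + z \in \W(a_{t+1})$ agrees with $v$ on $\W(a_t)$ and with $z$ on the remaining
  registers. The set in braces is an $o_t$-test of order $\ell - t$, and Lemma
  \ref{step_lemma}(1) keeps the recursion going. None of these sets depends on the
  coordinates of $v$ attached to $\emptyset$, so we may let $X^* = X(0,v)$ for any
  $v \in \W(\emptyset)$. Clause (1) follows from Lemma \ref{step_lemma}(2) by downward
  induction on $t$.

  For (2), treat the elements $o$ of $T$ in increasing order, strengthening $p$ and
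  defining $z$ as we go. On registers attached to $\emptyset$, let $z$ agree with $p$.
  We maintain that, if $(a,X) \in \mathcal{F}$ and exactly $t$ elements of $a$ have been
  treated, then $p \res a \in X(t, z \res a_t)$. To treat $o$, apply Lemma
  \ref{step_lemma}(3) to the $o$-tests defining these sets for the pairs
  $(a,X) \in \mathcal{F}$ with $o \in a$. This gives $w' \leq z' \leq p$ on the $o$-live
  registers. Replace $p$ by $w'$ on those registers, and let $z$ agree with $z'$ on the
  registers of $\W$ attached to sets with maximum $o$. For pairs with $o \notin a$, the
  requirement persists by openness. All registers are $\aleph_1$-closed, so the
  successive values of $p$ have a lower bound. Let $w$ be its $\W$-part. Then
  $w \res a \in X_{z \res a}$ for all $(a,X) \in \mathcal{F}$, as desired.
\end{proof}

\section{Positive results} \label{positive_sec}

We will build a highly connected complex by repeatedly filling in its finite
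subcomplexes. The filling plays the role that barycentric subdivision plays in
\cite{bbmt}.

\begin{definition}
  Let $L$ be a finite complex. Its \emph{filling} $L^+$ has a new vertex $\beta_\sigma$
  for each $\sigma \in L$, including $\sigma = \emptyset$. Its faces are the sets
  $\tau \cup \beta_B$, where $\tau \in L$,
  $B \subseteq \{\sigma \in L \mid \tau \subseteq \sigma\}$, and
  $\beta_B = \{\beta_\sigma \mid \sigma \in B\}$.
\end{definition}

\begin{lemma} \label{filling_lemma}
  For every $\rho \in L$, the complex $\lk_{L^+}(\rho)$ is contractible.
\end{lemma}

\begin{proof}
  Since $\lk_{L^+}(\rho)$ is isomorphic to $(\lk_L(\rho))^+$, it suffices to show that
  $L^+$ is contractible. For a subcomplex $L'$ of $L$, let $M(L')$ consist of the faces
  $\tau \cup \beta_B$ of $L^+$ with $\tau \in L'$. If $\tau \neq \emptyset$ is maximal in
  $L'$, then $\tau \cup \{\beta_\sigma \mid \tau \subseteq \sigma \in L\}$ is the only
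  maximal face of $M(L')$ containing $\tau$, and it contains $\tau$ properly. Hence
  $M(L')$ collapses onto $M(L' \setminus \{\tau\})$, where here $L' \setminus \{\tau\}$ is
  $L'$ without the single face $\tau$. Repeating this, $L^+$ collapses onto
  $M(\{\emptyset\})$, which is a nonempty simplex.
\end{proof}

\begin{theorem} \label{positive_thm}
  Suppose that $(\ast_\Omega)$ holds, $k < \omega$, $1 \leq r < \omega$, and
  $\aleph_0 \leq \mu \leq \nu < \Omega$ are cardinals with
  $\cf(\nu) \geq \aleph_{k + 2r + (r!)^2}$. Then
  \[
    \nu \rightarrow_{hc} (\mu)^r_{\aleph_k}.
  \]
\end{theorem}

\begin{proof}
  Let $\lambda = \aleph_k$, and fix $c:[\nu]^r \rightarrow \lambda$. Regard $c$ as a
  function on sequences of length $r$, with value $0$ on sequences with repetitions. Let
  $m = k + 2r + (r!)^2 + 1$ and $\theta = \aleph_{m-1}$, so that $\theta \leq \cf(\nu)$.

  We use a single sort, of weight $1$. Let $\W$ be the $r$-system that attaches one
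  register to each singleton and nothing to other sets. This register has closure
  $\theta$ and alphabet $|[\nu]^{<\nu}|$, which we identify with $[\nu]^{<\nu}$. For a
  node $t$ of the register, let $\pt(t)$ be the least ordinal below $\nu$ that belongs to
  no entry of $t$. It exists because $\theta \leq \cf(\nu)$. Let $\C$ and $\partial$ be as
  in Section \ref{realization_sec}, with $d = r$. Every register of $\C$ has closure at
  least $\aleph_{k + r + 1}$, and $\C(\emptyset)$ is trivial.

  For $i < \lambda$ and a sequence $\sigma$ of at most $r$ ordinals below $\nu$, we define
  an open set $D_i(\sigma) \subseteq \C(a)$, where $|a| = r - |\sigma|$. It will depend
  only on registers of level at most $|a|$. If $|\sigma| = r$, let $D_i(\sigma)$ be
  $\C(\emptyset)$ if $c(\sigma) = i$ and empty otherwise. If $|\sigma| < r$, let
  $o = \min(a)$ and
  \begin{equation} \label{d_eq}
    D_i(\sigma) = \partial \{(z,w) \mid w \res (a \setminus \{o\}) \in
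    D_i(\sigma \cat \langle \pt(z_o) \rangle)\}.
  \end{equation}
  Here $z_o$ is the entry of $z$ in the register of $\W$ attached to $\{o\}$, and the set
  in braces is an $o$-test of order $|a|$. By Lemma \ref{step_lemma}(2) and induction on
  $|a|$, the set $\bigcup_{i < \lambda} D_i(\sigma)$ is always dense.

  The next claim is the counterpart of the sequence of frequent sets used in \cite{hsz}.

  \begin{claim} \label{template_claim}
    There are $i < \lambda$ and $p_\emptyset \in \C(\omega)$ such that
    $p_\emptyset \res a \in D_i(\emptyset)$ for all $a \in [\omega]^r$.
  \end{claim}

  \begin{proof}
    The definition of $\C(T)$ makes sense for $T = \omega_{k+r}$, and this poset is
    $\aleph_{k+r+1}$-closed. It therefore has a condition $p$ such that, for every
    $a \in [\omega_{k+r}]^r$, there is $i_a < \lambda$ with
    $p \res a \in D_{i_a}(\emptyset)$. Since $\aleph_{k+r} = \beth_{r-1}(\lambda)^+$, the
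    Erd\H{o}s-Rado theorem \cite{er} gives a set of order type $\omega$ on which $i_a$ is
    constant. Restrict $p$ to this set.
  \end{proof}

  Fix such $i$ and $p_\emptyset$. A \emph{prepared complex} is a complex
  $K \subseteq [\nu]^{\leq r}$ together with a linear order on its vertices, by which we
  regard faces as sequences, and, for each $\sigma \in K$, an infinite
  $A_\sigma \subseteq \omega$ and a condition $p_\sigma \in \C(A_\sigma)$ such that
  \begin{enumerate}
    \item[(a)] $p_\sigma \res a \in D_i(\sigma)$ for all $a \in [A_\sigma]^{r - |\sigma|}$;
    and
    \item[(b)] if $\tau \subseteq \sigma$, then $A_\sigma \subseteq A_\tau$ and
    $p_\sigma \leq p_\tau \res A_\sigma$.
  \end{enumerate}
  By (a), every face of size $r$ in a prepared complex has color $i$. By Claim
  \ref{template_claim}, the complex $\{\emptyset\}$ is prepared.

  \begin{claim} \label{extension_claim}
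    Suppose that $K$ is a prepared complex with fewer than $\nu$ vertices and
    $L \subseteq K$ is a finite subcomplex. Then there are distinct ordinals
    $\beta_\sigma < \nu$ for $\sigma \in L$, none of them a vertex of $K$, such that
    $K \cup \{\rho \in L^+ \mid |\rho| \leq r\}$ is prepared by data extending the data of
    $K$.
  \end{claim}

  \begin{proof}
    For $\sigma \in L$, choose distinct numbers $o_\sigma \in A_\sigma$, and then choose
    pairwise disjoint infinite sets $I_\sigma \subseteq A_\sigma$ lying above all of these
    numbers. Let $T = \bigcup_{\sigma \in L} (\{o_\sigma\} \cup I_\sigma)$. For $l \in T$,
    let $\sigma(l)$ be the face $\sigma$ with $l \in \{o_\sigma\} \cup I_\sigma$. For
    $\tau \in L$, let
    \[
      T_\tau = \{l \in T \mid \tau \subseteq \sigma(l)\}.
    \]
    By (b), $T_\tau \subseteq A_\tau$. Define $p \in \C(T)$ as follows. Given a nonempty
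    $e \in [T]^{\leq r}$, let $\sigma(e) = \bigcap_{l \in e} \sigma(l)$, and let $p$ agree
    with $p_{\sigma(e)}$ on the registers attached to $e$. If $e \subseteq T_\tau$, then
    $\tau \subseteq \sigma(e)$. Hence, by (b),
    \begin{equation} \label{amalgam_eq}
      p \res T_\tau \leq p_\tau \res T_\tau \quad \text{for all } \tau \in L.
    \end{equation}

    We treat the numbers $o_\sigma$ in increasing order. When treating $o_\sigma$, we
    strengthen $p$, choose $\beta_\sigma$, and place it after all earlier vertices. We
    maintain that
    \begin{equation} \label{face_eq}
      p \res a \in D_i(\tau \cup \beta_B)
    \end{equation}
    whenever $\tau \cup \beta_B$ is a face of $L^+$ of size at most $r$ whose vertices have
    all been chosen and $a$ is a set of $r - |\tau| - |B|$ untreated elements of $T_\tau$.
    Initially, this holds by (a) and (\ref{amalgam_eq}).

    To treat $o = o_\sigma$, first append the set of all vertices used so far to the entry
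    of $p$ in the register of $\W$ attached to $\{o\}$. Since $o$ is the least untreated
    element, each instance of (\ref{face_eq}) with $o \in a$ says that
    $p \res a \in \partial Y$ for an $o$-test $Y$ as in (\ref{d_eq}). Apply Lemma
    \ref{step_lemma}(3) to these countably many instances, obtaining $w \leq z$. Replace $p$
    by $w$ on the $o$-live registers, and let $\beta_\sigma = \pt(z_o)$, which is a new
    vertex. Now (\ref{face_eq}) persists by openness when $\sigma \notin B$. When
    $\sigma \in B$, we have $o \in T_\tau$, and (\ref{face_eq}) follows from (\ref{d_eq}) and
    the earlier instance for $\tau$, $B \setminus \{\sigma\}$, and $a \cup \{o\}$.

    At the end, give each new face $\tau \cup \beta_B$ the set
    $A = \bigcup \{I_\sigma \mid \tau \subseteq \sigma \in L\}$ and the condition $p \res A$.
    Item (a) is (\ref{face_eq}). Item (b) is immediate for two new faces, and it follows from
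    (\ref{amalgam_eq}) for an old face contained in a new one.
  \end{proof}

  Starting from $\{\emptyset\}$, apply Claim \ref{extension_claim} in a recursion of length
  $\mu$, taking unions at limit stages. Each step adds finitely many vertices, so the claim
  always applies. By the usual bookkeeping, arrange that, for every finite set $F$ of
  vertices, the claim is applied to $K[F]$ at $\mu$-many stages. (Every new face contains a
  new vertex, so $K[F]$ does not change once the elements of $F$ have appeared.) Let $K$ be
  the final complex and $X$ its set of vertices. Then $|X| = \mu$.

  Fix $Y \in [X]^{<\mu}$ and $\rho \in K \setminus Y$ with $|\rho| < r$. If $F$ is finite and
  $\rho \subseteq F \subseteq X \setminus Y$, then one of the fillings of $K[F]$ avoids $Y$.
  By Lemma \ref{filling_lemma}, $\lk_{K[F]}(\rho)$ is thus contained in a subcomplex of
  $\lk_{K \setminus Y}(\rho)$ that is the $(r - |\rho| - 1)$-skeleton of a contractible
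  complex. A continuous image of a sphere lies in a finite subcomplex, so it follows that
  $\lk_{K \setminus Y}(\rho)$ is $(r - |\rho| - 2)$-connected. In particular, every face of
  $K$ extends to one of size $r$, so $K$ is generated by $E = K \cap [X]^r$. Therefore
  $(X,E)$ is highly connected, and $c$ takes the value $i$ on $E$.
\end{proof}

Theorem \ref{main_thm} follows: its conclusion holds in the $V_\Omega$ of the extension given
by Theorem \ref{model_thm}.

\section{Squares and negative results} \label{negative_sec}

In this section, we work in $\mathrm{ZFC}$. We begin by extending the relation
$2^\lambda \not\rightarrow_{hc} (2^\lambda)^2_\lambda$ of \cite{bhs}, using the
Erd\H{o}s-Hajnal colorings of shift graphs \cite{erdos_hajnal}.

\begin{theorem} \label{beth_thm}
  Suppose that $1 \leq r < \omega$, and $\lambda$ and $\nu$ are infinite cardinals with
  $\cf(\nu) \leq \beth_{r-1}(\lambda)$. Then $\nu \not\rightarrow_{hc} (\nu)^r_\lambda$.
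\end{theorem}

\begin{proof}
  Let $\kappa = \cf(\nu)$. There is $f:[\kappa]^r \rightarrow \lambda$ such that
  $f(\xi_0, \ldots, \xi_{r-1}) \neq f(\xi_1, \ldots, \xi_r)$ whenever
  $\xi_0 < \cdots < \xi_r$. Indeed, for exponent $1$ any injection has this property. Given
  such a function for exponent $n$ with values in ${}^{\chi}2$, we get one for exponent
  $n + 1$ with values in $\chi \times 2$: record the first place at which its values on the
  first $n$ and the last $n$ coordinates differ, and the digit of the former at that place.

  Fix $h:\nu \rightarrow \kappa$ such that preimages of bounded sets have size less than
  $\nu$. Let $c(\sigma) = f(h``\sigma)$ if $h$ is injective on $\sigma$, and let
  $c(\sigma) = 0$ otherwise. In a highly connected $(X,E)$ with $X \in [\nu]^\nu$, every face
  of size less than $r$ can be extended by a vertex on which $h$ is arbitrarily large. We can
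  thus find $x_0, \ldots, x_r$ with $h(x_0) < \cdots < h(x_r)$ such that
  $\{x_0, \ldots, x_{r-1}\}$ and $\{x_1, \ldots, x_r\}$ are both in $E$. These two sets have
  different colors.
\end{proof}

\begin{corollary}
  If $\nu \rightarrow_{hc} (\nu)^r_{\aleph_0}$ for all $1 \leq r < \omega$, then
  $\cf(\nu) > \beth_\omega$. In the model of Theorem \ref{main_thm}, where
  $\beth_\omega = \aleph_\omega$, the converse holds as well.
\end{corollary}

Note next that, for regular $\kappa$, the relation
$\kappa \rightarrow_{hc} (\kappa)^3_\lambda$ implies
$\kappa \rightarrow_{hc} (\kappa)^2_\lambda$. To see this, give each triple the color of its
two least elements. In a highly connected complex on $\kappa$-many vertices, every edge
extends to a triangle by adding a larger ordinal. So if the triangles are monochromatic, then
so is the underlying graph, and this graph is highly connected.

Lambie-Hanson \cite[Theorem 3.8]{lh} proved that, if $\mu$ is regular and uncountable and
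$\square(\mu)$ holds, then there is $d:[\mu]^2 \rightarrow \omega$ with the following
property. For $n < \omega$ and $s < t < \mu$, write $s <_n t$ if $s$ and $t$ are joined by a
path in $[s, \mu)$ whose edges have $d$-color at most $n$. Then no $<_n$ has a chain of size
$\mu$. In particular, $\mu \not\rightarrow_{hc} (\mu)^2_{\aleph_0}$. It is immediate that
each $<_n$ is a tree order (cf.\ \cite{bergfalk}). We show that, for triples, this
incompactness passes to $\mu^+$. The argument is essentially a computation of a first derived
limit, in the spirit of the additivity results of \cite{bbmt}.

\begin{theorem} \label{square_thm}
  Suppose that $\mu$ is a regular uncountable cardinal and $\square(\mu)$ holds. Then
  \[
    \mu^+ \not\rightarrow_{hc} (\mu^+)^3_{\aleph_0}.
  \]
\end{theorem}

\begin{proof}
  Let $\kappa = \mu^+$, and let the orders $<_n$ be as above. By
  \cite[\S 9.1]{todorcevic}, there is $\varrho:[\kappa]^2 \rightarrow \mu$ such that, for all
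  $\alpha < \beta < \gamma < \kappa$ and $t < \mu$,
  \begin{itemize}
    \item $\varrho(\alpha, \gamma) \leq \max(\varrho(\alpha, \beta), \varrho(\beta, \gamma))$
    and $\varrho(\alpha, \beta) \leq \max(\varrho(\alpha, \gamma), \varrho(\beta, \gamma))$;
    \item $|\{\xi < \beta \mid \varrho(\xi, \beta) < t\}| < \mu$.
  \end{itemize}
  Color a triple by the least $n$ such that the values of $\varrho$ on its three pairs form a
  $<_n$-chain. Assume toward a contradiction that
  $\kappa \rightarrow_{hc} (\kappa)^3_{\aleph_0}$. Fix a highly connected $(X,E)$ of size
  $\kappa$ in some color $n$, and let $K$ be the complex it generates. Write $\preceq$ for the
  reflexive version of $<_n$. For $x \in X$, the complex $K_x = K[[x, \kappa)]$ is connected
  and simply connected.

  Fix $t < \mu$ for now. For $x \in X$, consider the graph on $[x, \kappa)$ whose edges are
  the pairs $e$ with $\varrho(e) < t$. Let $G_x$ be the vector space over $\bb{F}_2$ whose
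  basis is the set of components of this graph, and let $[\alpha] \in G_x$ denote the
  component of $\alpha$. Call a vector \emph{even} or \emph{odd} according to the size of its
  support. For $x \leq y$, inclusion induces a linear map $\pi_x : G_y \rightarrow G_x$, which
  preserves parity. A \emph{thread} is a sequence $\langle g_x \in G_x \mid x \in X \rangle$
  such that $g_x = \pi_x(g_y)$ whenever $x \leq y$.

  \begin{claim} \label{thread_claim}
    Every thread is zero.
  \end{claim}

  \begin{proof}
    The size of the support of $g_x$ is nondecreasing in $x$, hence eventually constant. From
    that point on, the maps $\pi_x$ are bijections between the supports. A nonzero thread
    therefore gives a $\subseteq$-decreasing sequence of components $C_x \subseteq [x,\kappa)$,
    defined for all large $x \in X$. The relation ``$\alpha < \beta$ and
    $\varrho(\alpha, \beta) < t$'' is a tree order, so $\min(C_x)$ is related to every other
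    element of $C_x$. The ordinals $\min(C_x)$ thus form a set of size $\kappa$ on whose pairs
    $\varrho$ is less than $t$. This contradicts the second property of $\varrho$.
  \end{proof}

  For an edge $e$ of $K$ with $\varrho(e) \geq t$, let $a_t(e)$ be the least $a \geq t$ such
  that $a \preceq \varrho(e)$. By the choice of the coloring, $a_t$ takes the same value on all
  edges of a given triangle of $K$ on which it is defined. For $a < \mu$ and $x \in X$,
  consider the linear map from the $1$-chains of $K_x$ to $G_x$ that sends
  $e = \{\alpha, \beta\}$ to $[\alpha] + [\beta]$ if $a_t(e) = a$, and to $0$ otherwise. Since
  $[\alpha] + [\beta] = 0$ when $\varrho(e) < t$, this map vanishes on the boundary of every
  triangle. Since $K_x$ is simply connected, it vanishes on every cycle.

  For $u, v \in X \cap [x, \kappa)$, we may therefore let $\varphi^a_x(u,v)$ be the value of this
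  map on any path from $u$ to $v$ in $K_x$. These vectors are even, are additive under
  concatenation of paths, and commute with the maps $\pi_x$. For fixed $x$, $u$, and $v$, only
  finitely many of them are nonzero, and
  \[
    \sum_{a < \mu} \varphi^a_x(u,v) = [u] + [v].
  \]
  Call $a$ \emph{$t$-trivial} if there are even vectors $\psi^a_x \in G_x$, for $x \in X$, such
  that
  \[
    \varphi^a_x(x,y) = \psi^a_x + \pi_x(\psi^a_y) \quad \text{for all } x < y \text{ in } X.
  \]
  By Claim \ref{thread_claim}, such vectors are unique.

  \begin{claim} \label{finite_claim}
    For each $x \in X$, all but finitely many $a < \mu$ are $t$-trivial and satisfy
    $\psi^a_x = 0$.
  \end{claim}

  \begin{proof}
    It suffices to show that every infinite sequence $\langle a_\ell \mid \ell < \omega \rangle$
    of distinct ordinals below $\mu$ has such a member. For $u < v$ in $X$, let $f(u,v)$ be least
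    such that $\varphi^{a_\ell}_u(u,v) = 0$ for all $\ell \geq f(u,v)$. Since
    $\kappa \rightarrow_{hc} (\kappa)^2_{\aleph_0}$, there is a highly connected graph on some
    $Z \in [X]^\kappa$ on whose edges $f$ has a constant value $i$. Any $u < v$ in $Z$ are joined
    in this graph by a path in $[u, \kappa)$, so $\varphi^{a_\ell}_u(u,v) = 0$ for all
    $\ell \geq i$.

    Thus, for $\ell \geq i$ and $y \in X$, the vector $\psi^{a_\ell}_y = \varphi^{a_\ell}_y(y,u)$
    does not depend on the choice of $u \in Z \cap [y, \kappa)$, and these vectors witness that
    $a_\ell$ is $t$-trivial. Computing $\psi^{a_\ell}_x$ with one fixed $u$, we see that it is zero
    for all large $\ell$.
  \end{proof}

  Let $A_t$ be the finite set of $a < \mu$ that are not $t$-trivial. Each element of $A_t$ is a
  value of $a_t$, and so is $\preceq$-minimal in $[t, \mu)$. By Claim \ref{finite_claim}, we can
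  form the odd vectors $\chi_x = [x] + \sum_{a \notin A_t} \psi^a_x$. They satisfy
  \begin{equation} \label{chi_eq}
    \chi_x + \pi_x(\chi_y) = \sum_{a \in A_t} \varphi^a_x(x,y)
    \quad \text{for all } x < y \text{ in } X.
  \end{equation}
  We now let $t$ vary, adding it as a superscript where necessary.

  \begin{claim} \label{system_claim}
    For all $t < t' < \mu$, there are $a \in A_t$ and $a' \in A_{t'}$ with $a \preceq a'$.
  \end{claim}

  \begin{proof}
    The natural maps $\eta : G^t_x \rightarrow G^{t'}_x$ preserve parity and commute with the maps
    $\pi_x$. Let $a \in A_t$. Edges with $\varrho(e) < t'$ contribute nothing in $G^{t'}_x$. For the
    other edges, $a_t(e) = a$ if and only if $a \preceq a_{t'}(e)$. Hence
    \[
      \eta(\varphi^{t,a}_x(x,y)) = \sum_{a' \succeq a} \varphi^{t',a'}_x(x,y).
    \]
    If the claim fails, then every $a'$ in this sum is $t'$-trivial. By (\ref{chi_eq}) and Claim
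    \ref{finite_claim}, the vectors
    \[
      \eta(\chi^t_x) + \sum_{a \in A_t} \sum_{a' \succeq a} \psi^{t',a'}_x
    \]
    are then well defined and form a thread. They are odd, contradicting Claim \ref{thread_claim}.
  \end{proof}

  We finish with the usual ultrafilter argument for narrow systems. Fix $\ell < \omega$ and an
  unbounded $S \subseteq \mu$ such that $|A_t| = \ell$ for all $t \in S$, and enumerate $A_t$ as
  $\{a(t,p) \mid p < \ell\}$. Let $U$ be a uniform ultrafilter over $S$. By Claim
  \ref{system_claim}, for each $t \in S$ there are $p_t, q_t < \ell$ such that
  $a(t, p_t) \preceq a(t', q_t)$ for $U$-almost all $t'$. Choose an unbounded $S' \subseteq S$ on
  which $q_t$ is constant. Any two of the ordinals $a(t, p_t)$ for $t \in S'$ have a common
  $\preceq$-upper bound, and hence are comparable. Since $a(t, p_t) \geq t$, they form a
  $<_n$-chain of size $\mu$, which is a contradiction.
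\end{proof}

\begin{corollary} \label{pd_cor}
  Suppose that $\mu$ is an infinite regular cardinal and
  $\mu^+ \rightarrow_{hc} (\mu^+)^3_{\aleph_0}$. Then Projective Determinacy holds.
\end{corollary}

\begin{proof}
  By Theorem \ref{beth_thm}, $\mu \geq \beth_2 \geq \max(2^{\aleph_0}, \aleph_2)$. By Theorem
  \ref{square_thm}, $\square(\mu)$ fails. Since $\mu^+ \rightarrow_{hc} (\mu^+)^2_{\aleph_0}$, the
  principle $\square(\mu^+)$ fails, and hence so does $\square_\mu$. Schimmerling
  \cite{schimmerling} proved that, if $\mu \geq \max(2^{\aleph_0}, \aleph_2)$ and both
  $\square(\mu)$ and $\square_\mu$ fail, then Projective Determinacy holds.
\end{proof}

\section{Open questions} \label{question_sec}

By Theorems \ref{main_thm} and \ref{beth_thm}, the least $m$ for which
$\aleph_m \rightarrow_{hc} (\aleph_m)^r_{\aleph_0}$ is consistent lies between $r$ and
$2r + (r!)^2$, granted the consistency of a huge cardinal. For $r = 2$, the lower bound is
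attained by Theorem \ref{hsz_thm}.

\begin{question}
  For $3 \leq r < \omega$, is $\aleph_r \rightarrow_{hc} (\aleph_r)^r_{\aleph_0}$ consistent?
\end{question}

There is also a wide gap between Corollary \ref{pd_cor} and the hypothesis of Theorem
\ref{main_thm}. We used almost huge embeddings, rather than supercompact ones, in order to obtain
Lemma \ref{point_lemma}(3).

\begin{question}
  Does the conclusion of Theorem \ref{main_thm} hold after infinitely many supercompact cardinals
  are collapsed to be the cardinals $\aleph_n$ for $2 \leq n < \omega$?
\end{question}

\end{document}
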